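\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\on}{\operatorname}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\au}{\mathfrak{a}}
\newcommand{\lag}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
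\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{On the classification of fusion products for moment maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper classifies the moment map theories with compact stabilizers that carry an associative fusion product whose unit is a single orbit. All of them come from Manin pairs. For a compact target and a connected semi-simple symmetry group one obtains, up to finite covers, only the theory of group-valued moment maps. Thus the moduli spaces of flat connections underlying the Verlinde formulas are singled out by their gluing law.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact Lie group, with an invariant inner product on its Lie algebra. Given two quasi-Hamiltonian $G$-spaces $(M_i,\omega_i,\Phi_i)$ in the sense of Alekseev, Malkin and Meinrenken \cite{AMM}, one forms their \emph{fusion product}
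\begin{equation}\label{eq:standard}
\big(M_1\times M_2,\ \ \omega_1+\omega_2+\tfrac12\,\Phi_1^*\theta^L\cdot\Phi_2^*\theta^R,\ \ \Phi_1\Phi_2\big).
\end{equation}
This operation describes the gluing of two surfaces into a pair of pants. It builds the moduli spaces of flat $G$-bundles from simple pieces, and quantization turns it into the multiplication in the Verlinde ring \cite{Me1}. Krepski and Meinrenken \cite{KM} used this mechanism to prove the formulas conjectured by Fuchs and Schweigert \cite{FS}, as index formulas, for $G=\SO(3)$. See \cite{AMW,Me2} for other groups.

Products also exist for ordinary Hamiltonian spaces, and for the Poisson-Lie moment maps of Lu \cite{Lu}. Alekseev and Kosmann-Schwarzbach \cite{AK} placed the three theories in one family, indexed by \emph{Manin pairs}; see also \cite{BC,Sa}. On the other hand, Xu \cite{Xu} showed that every quasi-symplectic groupoid is the target of a theory of moment maps. Such targets are abundant even if the stabilizers are compact: for instance, every integral affine manifold defines one. It is natural to ask which targets admit a fusion product, and in how many ways. A new compact example would be a new source of Verlinde formulas. The question is a classical counterpart to the conjecture of Moore and Seiberg \cite{MS} that rational conformal field theories arise from Chern-Simons theory.

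The earlier results in this direction that we know of are either infinitesimal, or have symplectic manifolds in place of moment map targets. Drinfeld \cite{Dr} obtained Manin pairs from the classical limits of quasi-Hopf algebras. Zakrzewski \cite{Za} characterized symplectic groupoids as algebras of symplectic relations, and Cattaneo, Dherin and Weinstein \cite{CDW} studied germs of such algebras.

This article answers the question for products whose unit is a single orbit, as it is for \eqref{eq:standard}. By a product we mean reduction against a fixed Hamiltonian space, playing the role of the pair of pants. We do not assume that the target comes from a group action, that it has a multiplication, or that the product of two manifolds is smooth. Theorem \ref{th:main} shows that the target is nevertheless a double coset space
\[ K\backslash D/K, \]
where $D$ is a Lie group with an invariant metric of split signature and $K$ is a compact Lagrangian subgroup, and that the product is the one induced by the multiplication of $D$. If $K$ is connected and simple, only the three known theories and finite quotients of the group-valued theory remain (Theorem \ref{th:list}). For a simple, simply connected group $G$ the hypothesis on the unit is automatic, and \eqref{eq:standard} is the only fusion product on quasi-Hamiltonian $G$-spaces (Theorem \ref{th:unique}).

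Associativity will be expressed by the 2-Segal condition of Dyckerhoff-Kapranov \cite{DK} and G\'alvez-Carrillo-Kock-Tonks \cite{GKT}. The main step is to show that in the symplectic setting it forces the much stronger Segal condition. Near the unit this follows from the moment map condition, and associativity then spreads it over the whole target.

\section{Preliminaries}

We work with stacks on the site of smooth manifolds \cite{BX}, and all fiber products are fiber products of stacks. For a Lie group $K$ we write $BK=[\pt/K]$. The left and right Maurer-Cartan forms are denoted $\theta^L,\theta^R$.

\subsection{Proper stacks}
A stack $X$ is called \emph{proper} if it is presented by a proper, Hausdorff Lie groupoid $\Gc\rightrightarrows P$. Its orbit space $|X|$ is locally compact and Hausdorff. A point $x$ has a compact stabilizer $\Aut(x)$, with Lie algebra $\au_x$, acting on the normal space $N_x$ to the orbit. By the linearization theorem of Weinstein and Zung \cite{Zu,CS}, the point $x$ has an open neighborhood of the form $[V/\Aut(x)]$, with $V\subset N_x$ an invariant ball. In particular, $X$ is a manifold near any point with trivial stabilizer.

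A morphism $f\colon Y\to X$ is a \emph{submersion at $y$} if $N_y\to N_{f(y)}$ is onto. This is an open condition. Over a presentation of $X$, a submersion is covered by a submersion of manifolds. Hence its image is open, and it admits local sections over its image.

\begin{lemma}\label{lem:etale}
Let $f\colon Y\to X$ be a morphism of proper stacks, with $|Y|\to|X|$ proper. Suppose the fiber $Y\times_X\pt$ over $x$ has a single point, without automorphisms, and that $f$ is a submersion at the corresponding point of $Y$. Then $f$ is an isomorphism over a neighborhood of $x$.
\end{lemma}

\begin{proof}
We may take $X=[V/H]$ and $x=0$. The stack $Y'=Y\times_XV$ is a principal $H$-bundle over $Y$, so it is proper, and $|Y'|\to V$ is a proper map. There is a single point of $Y'$ over $0$, and its stabilizer is trivial. Near this point $Y'\to V$ is a submersion of manifolds with a one-point fiber, hence a local diffeomorphism. By properness it is a diffeomorphism over a smaller ball.
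\end{proof}

\subsection{Moment map targets}\label{subsec:targets}
Let $\Zc$ be the sheaf of closed 2-forms. By a partition of unity, any $\Zc$-torsor on a manifold $P$ is isomorphic to the sheaf of solutions of
\[ d\omega+\eta=0, \]
for a closed 3-form $\eta$ on $P$. If $\Gc\rightrightarrows P$ presents $X$, with source and target maps $\mathsf s,\mathsf t$, a descent datum for this torsor is a multiplicative 2-form $\varpi$ on $\Gc$ with $d\varpi=\mathsf s^*\eta-\mathsf t^*\eta$. Thus a $\Zc$-torsor $\T$ on $X$ is a pair $(\varpi,\eta)$, taken up to gauge transformations by 2-forms on $P$. We write the group law for torsors additively.

Evaluating $\varpi$ on $\au_x\subset T_x\Gc$ and $T_xP\subset T_x\Gc$ gives an $\Aut(x)$-invariant pairing
\[ \kappa_x\colon \au_x\times N_x\to\R ;\]
see \cite{BCWZ,Xu}. It is unchanged by gauge transformations, additive in $\T$, and natural under pull-back. The groupoid is quasi-symplectic exactly when all $\kappa_x$ are non-degenerate.

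\begin{defn}
A \emph{target} is a connected proper stack $X$ with a $\Zc$-torsor $\T$, such that $\kappa_x$ is non-degenerate for all $x$. It is \emph{compact} if $|X|$ is compact. We write $X^-$ for $(X,-\T)$.
\end{defn}

The basic examples are $[\g^*/G]$, and $[G/G]$ with the Cartan 3-form, for $G$ compact and connected. A Hamiltonian space for $(X,\T)$ is a $\Gc$-manifold $\Phi\colon M\to P$ with a 2-form $\omega$ that trivializes the pull-back of $\T$ to $Y=[M/\Gc]$, and satisfies $\ker\omega\cap\ker d\Phi=0$. If $\xi\in\au_{\Phi(y)}$ pairs to zero with the image of $d_y\Phi$, then its generating vector at $y$ lies in both kernels, and so vanishes. Hence $\Phi\colon Y\to X$ has the following property:
\begin{enumerate}
\item[(N)] Any element of $\au_{\Phi(y)}$ that pairs to zero with the image of $N_y$ lies in the image of $\au_y$.
\end{enumerate}
This is the only consequence of the kernel condition that we shall need.

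\subsection{Fusion products}
Suppose $X_2\to X\times X\times X^-$ is a Hamiltonian space. Reduction against $X_2$ assigns to $Y_1,Y_2\to X$ their product
\[ (Y_1\times Y_2)\times_{X\times X}X_2\longrightarrow X, \]
which may be singular. A unit is a Hamiltonian space $X_0\to X$, and an associative product has kernels $X_n$ for the $n$-fold products. By a theorem of Stern \cite{St}, a coherently associative and unital product given by correspondences is the same thing as a simplicial object $X_\bullet$ satisfying the conditions on fiber products in (F1), (F2) below. We take this form as the definition.

For $I\subset\{0,\ldots,n\}$, let $X(I)$ be the copy of $X_{|I|-1}$ attached to the face $I$ of the $n$-simplex. Let $p_{01},p_{12},p_{02}\colon X_2\to X_1$ be the three edges of a triangle, $\lambda,\rho\colon X_1\to X_0$ the initial and final vertex of an edge, and $\eps\colon X_0\to X_1$ and $s_0\colon X_1\to X_2$ the first degeneracies. Then
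\begin{equation}\label{eq:simp}
\lambda\eps=\rho\eps=\on{id},\qquad p_{01}s_0=\eps\lambda,\qquad p_{12}s_0=p_{02}s_0=\on{id}.
\end{equation}

\begin{defn}
A \emph{fusion product} on a target $(X,\T)$ is a simplicial stack $X_\bullet$ with $X_1=X$, together with an isomorphism $\mu\colon p_{01}^*\T+p_{12}^*\T\to p_{02}^*\T$, satisfying:
\begin{enumerate}
\item[(F1)] (Associativity.) For $0\le i<j\le n$ the map
\[ X_n\to X(0,\ldots,i,j,\ldots,n)\times_{X(i,j)}X(i,\ldots,j) \]
is an isomorphism, and $\mu$ is associative over $X_3$.
\item[(F2)] (Unit.) The degeneracies identify $X$ with $X_0\times_{\eps,p_{01}}X_2$ and with $X_2\times_{p_{12},\eps}X_0$.
\item[(F3)] (Non-degeneracy.) The stacks $X_0,X_2$ are proper, and the morphisms $X_0\to X$ and $X_2\to X\times X\times X^-$ satisfy (N).
\item[(F4)] (Compactness.) The map $(p_{01},p_{12})\colon |X_2|\to|X|\times|X|$ is proper.
\end{enumerate}
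The product is \emph{pointed} if its unit is a single orbit, that is, if $\eps$ identifies $X_0$ with $BK$ where $K=\Aut(e)$ for some $e\in X$.
\end{defn}

The maps $\lambda,\rho$ are not extra structure on the product: they are the projections to $X_0$ that come with the unit laws (F2). Condition (F4) says that products of compact spaces are compact. An isomorphism of fusion products is an isomorphism of simplicial stacks, with an isomorphism of torsors preserving $\mu$.

The product \eqref{eq:standard} is pointed, with $X_n=[G^n/G]$ the moduli stack of flat $G$-bundles over a sphere with $n+1$ holes. We call it the \emph{standard product}.

\subsection{The Manin pair example}\label{subsec:manin}
Let $D$ be a Lie group, and $B$ an invariant symmetric bilinear form on its Lie algebra $\dd$. Put
\[ \eta_B=\tfrac1{12}B(\theta^L,[\theta^L,\theta^L]),\qquad
\beta_B=\tfrac12B(\pr_1^*\theta^L,\pr_2^*\theta^R). \]
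Then $\delta\eta_B=d\beta_B$ and $\delta\beta_B=0$, where $\delta$ is the simplicial differential on $\Omega^q(D^\bullet)$. The pairs $(f\colon S\to D,\ \omega\in\Omega^2(S))$ with $d\omega+f^*\eta_B=0$ therefore form a sheaf of groups $\widetilde D_B$, with multiplication
\[ (f_1,\omega_1)(f_2,\omega_2)=\big(f_1f_2,\ \omega_1+\omega_2+(f_1,f_2)^*\beta_B\big). \]
It is a central extension of $D$ by $\Zc$.

Suppose $K\subset D$ is a compact subgroup with $B|_\kk=0$. Then $f\mapsto(f,0)$ splits the extension over $K$, and so lifts the left and right actions of $K$. Hence $\widetilde D_B$ descends to a torsor $\T_B$ on $X_1$, with an associative isomorphism $\mu$, for the simplicial stack
\begin{equation}\label{eq:double}
X_n=[D^n/K^{n+1}],\qquad (k_0,\ldots,k_n).(d_i)_{i}=(k_{i-1}d_ik_i^{-1})_{i}.
\end{equation}
The groupoid 2-form on $K\times K\times D$ is $\beta_B(k_0,d)+\beta_B(k_0d,k_1^{-1})$. At $(1,1,d)$, its value on $(\xi_0,\xi_1)\in\kk\oplus\kk$ and $v\in T_dD$ is
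$\tfrac12B(\xi_0,\theta^R v)+\tfrac12B(\xi_1,\theta^Lv)$. The stabilizer algebra is given by $\xi_0=\Ad_d\xi_1$. Thus, in right trivialization, $\kappa_d$ is the pairing
\begin{equation}\label{eq:kappa}
(\kk\cap\Ad_d\kk)\times \dd/(\kk+\Ad_d\kk)\to\R
\end{equation}
induced by $B$.

We call $(D,K,B)$ a \emph{Manin pair} if $K$ is compact, $D/K$ is connected, $B$ is non-degenerate, and $\kk^\perp=\kk$.

\begin{prop}\label{prop:example}
For a Manin pair, \eqref{eq:double} is a pointed fusion product on the target $(X_1,\T_B)$.
\end{prop}

\begin{proof}
The pairings \eqref{eq:kappa} are non-degenerate since $\kk$ and $\Ad_d\kk$ are Lagrangian. Conditions (F1), (F2) follow from $X_n=X_1\times_{BK}\cdots\times_{BK}X_1$, and (F4) from the compactness of $K$. The stabilizer of $1\in D$ is the diagonal copy of $K$, so the unit is a single orbit and satisfies (N).

To check (N) at $(d_1,d_2)\in X_2$, let $\lag_0=\kk$, $\lag_1=\Ad_{d_1}\kk$ and $\lag_2=\Ad_{d_1d_2}\kk$. Transport the second edge by $\Ad_{d_1}$, so that the stabilizer algebras of the edges become $\lag_i\cap\lag_j$. The hypothesis of (N) for elements $\xi_{ij}\in\lag_i\cap\lag_j$ reads
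\[ B(\xi_{01},v)+B(\xi_{12},w)=B(\xi_{02},v+w)\quad\text{for all } v,w\in\dd .\]
So the three elements coincide, and lie in the stabilizer algebra $\lag_0\cap\lag_1\cap\lag_2$ of $(d_1,d_2)$.
\end{proof}

These are the $D/K$-valued moment map theories of \cite{AK,BC}. Their description by double coset stacks appears in the work of Safronov \cite{Sa}. The standard product corresponds to $D=G\times G$, with $K=G$ the diagonal and $B$ the difference of the inner products on the two factors. Indeed, $D$ is the semi-direct product of $G\times 1$ and $K$, and on $G\times 1$ the multiplication of $\widetilde D_B$ is \eqref{eq:standard}.

\section{Classification of fusion products}

Throughout this section, $X_\bullet$ is a fusion product on a target $(X,\T)$.

\subsection{The unit}
By non-degeneracy, the slice representation $N_x$ is the coadjoint representation of $\Aut(x)$. This makes morphisms out of $X$ quite rigid.

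\begin{lemma}\label{lem:rank}
For any morphism $f\colon X\to U$ to a proper stack, the rank of the compact Lie algebra $\ker(\au_x\to\au_{f(x)})$ is independent of $x$.
\end{lemma}

\begin{proof}
Choose neighborhoods $[V'/H']$ of $f(x)$ and $[V/H]$ of $x$, with $V\subset\h^*$ an invariant ball, such that the second maps into the first. The composition $[V/H]\to[V'/H']\to BH'$ is an $H$-equivariant principal $H'$-bundle over $V$. Since $V$ is equivariantly contractible, this bundle is $V\times H'$, with $H$ acting through $f\colon H\to H'$. Let $\n\subset\h$ be the kernel at $x$. As $[V'/H']\to BH'$ is injective on stabilizers, the kernel at $v\in V$ is $\n\cap\h_v$.

The coadjoint stabilizer $\h_v$ contains a Cartan subalgebra of $\h$, and the latter meets the ideal $\n$ in a Cartan subalgebra of $\n$. Hence the rank is locally constant, and $X$ is connected.
\end{proof}

\begin{prop}\label{prop:unit}
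Suppose all stabilizers of $X$ are connected, and one of them has a simple non-abelian Lie algebra. Then the fusion product is pointed.
\end{prop}

\begin{proof}
Consider the ideals $\n_x=\ker(\lambda\colon\au_x\to\au_{\lambda(x)})$. The ranks of $\n_x$ and of $\au_x$ are constant, by Lemma \ref{lem:rank} applied to $\lambda$ and to $X\to\pt$. An ideal of full rank in a compact Lie algebra is the whole algebra. Looking at the simple stabilizer, we conclude that either $\n_x=\au_x$ for all $x$, or $\n_x=0$ for all $x$. Note also that $\eps$ is injective on stabilizers and on normal spaces, since $\lambda\eps=\on{id}$.

Assume first that $\n_x=\au_x$ for all $x$. Then $\au_u=0$ for all $u\in X_0$, so $\eps$ is a submersion by (N). Its image in $|X|$ is therefore open. The image is also closed, being a retract of a Hausdorff space. So every point of $X$ is of the form $x=\eps(u)$, and $\lambda\colon N_x\to N_u$ is an equivariant isomorphism. It follows that $\au_x$ acts trivially on $N_x\cong\au_x^*$. Thus all $\au_x$ are abelian, a contradiction.

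Hence $\n_x=0$ for all $x$, and $\eps\colon\au_u\to\au_{\eps(u)}$ is bijective. Pulling $\mu$ back to $X_0$ shows that $\eps^*\T$ is trivial. So $\kappa_{\eps(u)}$ vanishes on $\au_{\eps(u)}\times\eps(N_u)$, which gives $N_u=0$. Thus $|X_0|$ is discrete. As the image of $|X|$ it is connected, and so $X_0=BK$ for a compact group $K$. Finally, $K$ is an open subgroup of the connected group $\Aut(e)$, where $e=\eps(\pt)$, and hence equals it.
\end{proof}

\begin{remark}\label{rem:pair}
Some hypothesis is needed. For any target $Y$, composition of correspondences defines a fusion product on $Y\times Y^-$ with $X_n=Y^{n+1}$. Its unit is the diagonal, which is rarely a single orbit.
\end{remark}

From now on we assume that the product is pointed, with $X_0=BK$ and $K=\Aut(e)$.

\subsection{The product near the unit}
By (F2), the points of $X_2$ whose first edge is $e$ are exactly the points $s_0(y)$ with $y\in X$, and $s_0$ identifies $\Aut(y)$ with $\Aut(s_0(y))$.

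\begin{lemma}\label{lem:subm}
For every $y\in X$, the morphisms $(p_{01},p_{12})$ and $(p_{12},p_{02})$ from $X_2$ to $X\times X$ are submersions at $s_0(y)$.
\end{lemma}

\begin{proof}
By \eqref{eq:simp}, the image of $\au_{s_0(y)}$ under $(p_{01},p_{12},p_{02})$ consists of the triples
\begin{equation}\label{eq:triples}
(\lambda(\zeta),\zeta,\zeta)\in\kk\oplus\au_y\oplus\au_y,\qquad \zeta\in\au_y .
\end{equation}
If one of the two morphisms fails to be a submersion, then by non-degeneracy of $\kappa$ some non-zero pair of stabilizer elements annihilates the image of $N_{s_0(y)}$. Extend this pair by zero on the remaining edge. By (N), the result is a non-zero triple of the form \eqref{eq:triples}, whose last or first entry vanishes. The last entry cannot vanish. Neither can the first, because $\lambda\colon\au_y\to\kk$ is injective for $y=e$, and hence for all $y$ by Lemma \ref{lem:rank}.
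\end{proof}

The edges $p_{01}$ and $p_{12}$ have a common vertex, so they define the \emph{Segal map}
\[ \sigma\colon X_2\to Y:=X\times_{\rho,BK,\lambda}X .\]
Here $Y\to X\times X$ is a fiber bundle with fiber $K$. In particular $Y$ is a proper stack, and both $|X_2|\to|Y|$ and $|Y|\to|X|\times|X|$ are proper maps. Let $\Sc\subset|X|\times|X|$ be the largest open subset over which $\sigma$ is an isomorphism.

\begin{lemma}\label{lem:near}
The set $\Sc$ contains $\{e\}\times|X|$.
\end{lemma}

\begin{proof}
Since $\rho\colon\Aut(e)\to K$ is bijective, $Y$ has a single point $y'$ over $(e,y)$, and its stabilizer projects isomorphically to $\Aut(y)$. The same holds for $X_2$. Hence the fiber of $\sigma$ over $y'$ is a single point without automorphisms.

The group $\Aut(e)$ acts transitively on the fiber of $Y\to X\times X$ over $(e,y)$, so $N_{y'}\to N_e\oplus N_y$ is an isomorphism. By Lemma \ref{lem:subm}, $\sigma$ is a submersion at $s_0(y)$. Lemma \ref{lem:etale} shows that $\sigma$ is an isomorphism over a neighborhood of $y'$. By properness, this neighborhood contains the pre-image of a neighborhood of $(e,y)$.
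\end{proof}

\subsection{The product away from the unit}
For subsets $C,W\subset|X|$, put
\[ C\cdot W=p_{02}\big(p_{01}^{-1}(C)\cap p_{12}^{-1}(W)\big)\subset|X| .\]
By (F4), this set is compact if $C$ and $W$ are compact.

\begin{lemma}\label{lem:step}
Let $A,C,W\subset|X|$ be open sets, such that $\Sc$ contains
\[ A\times C,\qquad C\times W,\qquad A\times(C\cdot W). \]
Let $\pi\in X_2$ be a point with $p_{01}(\pi)\in A$ and $p_{12}(\pi)\in C$, at which $p_{02}$ is a submersion. Then $\{p_{02}(\pi)\}\times W\subset\Sc$.
\end{lemma}

\begin{proof}
Consider the map $r\colon X_3\to X(01)\times_{BK}X(12)\times_{BK}X(23)$. We restrict all stacks to the open part where the edges $01,12,23$ lie in $A,C,W$. By (F1), $r$ has the two factorizations
\begin{align*}
X_3&\cong X(013)\times_{X(13)}X(123)\xrightarrow{\ r_1\ }X(01)\times_{BK}X(123)\\
&\hspace{12em}\xrightarrow{\ r_2\ }X(01)\times_{BK}X(12)\times_{BK}X(23),\\
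X_3&\cong X(012)\times_{X(02)}X(023)\xrightarrow{\ r_3\ }X(012)\times_{BK}X(23)\\
&\hspace{12em}\xrightarrow{\ r_4\ }X(01)\times_{BK}X(12)\times_{BK}X(23).
\end{align*}
Each $r_i$ is a base change of $\sigma$. For $r_1,r_2,r_4$ the base change takes place over $A\times(C\cdot W)$, $C\times W$ and $A\times C$ respectively. So these three maps are isomorphisms, and hence $r_3$ is an isomorphism.

The map $r_3$ is the base change of $\sigma$ along
\[ p_{02}\times\on{id}\colon X_2|_{A\times C}\times X|_W\to X\times X. \]
Since $p_{02}$ is a submersion at $\pi$, this morphism admits local sections over $U\times W$, for some neighborhood $U$ of $p_{02}(\pi)$. Being an isomorphism of stacks is a local property, so $U\times W\subset\Sc$.
\end{proof}

\begin{prop}\label{prop:segal}
The Segal map is an isomorphism. Hence, for all $n\ge1$,
\[ X_n\cong X\times_{BK}\cdots\times_{BK}X\qquad(n\text{ factors}). \]
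\end{prop}

\begin{proof}
Fix $z\in|X|$. The set $I=\{x\mid(x,z)\in\Sc\}$ is open, and contains $e$ by Lemma \ref{lem:near}. We show that it is closed.

Let $x\in\overline I$, and choose compact neighborhoods $C_0$ of $x$ and $W_0$ of $z$. By Lemma \ref{lem:near} and compactness, there is an open neighborhood $A$ of $e$ with
\[ A\times(C_0\cup C_0\cdot W_0)\subset\Sc .\]
Let $O\subset|X_2|$ be the open set of points at which $(p_{12},p_{02})$ is a submersion, $p_{01}$ lies in $A$, and $p_{12}$ lies in the interior of $C_0$. It contains $s_0(x)$, by Lemma \ref{lem:subm}. Its image under $(p_{12},p_{02})$ is thus a neighborhood of $(x,x)$, and contains a point $(b,x)$ with $b\in I$. Let $\pi\in O$ be a pre-image of $(b,x)$.

Choose open neighborhoods $C\subset C_0$ of $b$ and $W\subset W_0$ of $z$ with $C\times W\subset\Sc$. Lemma \ref{lem:step} applies, and gives $x\in I$. Since $X$ is connected, $I=|X|$. This proves the first claim, and the second follows by induction from (F1).
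\end{proof}

\subsection{The group $D$}
The vertices define a simplicial morphism $X_n\to(BK)^{n+1}$. Put
\[ D_n=X_n\times_{(BK)^{n+1}}\pt,\qquad D=D_1. \]
The simplicial group $K^{\bullet+1}$ acts on the simplicial stack $D_\bullet$, with quotient $X_\bullet$. We have $D_0=\pt$, and $D_n\cong D^n$ by Proposition \ref{prop:segal}. Thus $D$ is a proper stack with an associative multiplication and a unit $1$. Compatibility of the action with the face and degeneracy maps means that
\begin{equation}\label{eq:action}
\big((k_0,k_1).d\big)\,\big((k_1,k_2).d'\big)=(k_0,k_2).(dd'),\qquad (k,k).1=1 .
\end{equation}

\begin{prop}\label{prop:group}
The stack $D$ is a Lie group containing $K$, the quotient $D/K$ is connected, and $X_\bullet$ is the simplicial stack \eqref{eq:double}.
\end{prop}

\begin{proof}
The map $(\lambda,\rho)\colon\Aut(e)\to K\times K$ is the diagonal embedding. Hence $1\in D$ has no automorphisms, and its stabilizer for the $K\times K$-action is the diagonal. In particular, $D$ is a manifold near $1$. By the implicit function theorem, all points near $1$ have two-sided inverses. Multiplication by an invertible point is an automorphism of the stack $D$. It follows that the invertible points form an open set, and that they have no automorphisms.

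By \eqref{eq:action}, the set of invertible points is $K\times K$-invariant. It is therefore the pre-image of an open set $J\subset|X|$ containing $e$, with $J\cdot J\subset J$. Let $x\in\overline J$. By Lemma \ref{lem:subm}, the image of the neighborhood $p_{01}^{-1}(J)$ of $s_0(x)$ under $(p_{12},p_{02})$ contains a point $(b,x)$ with $b\in J$. Hence $x\in J\cdot J\subset J$, and so $J=|X|$.

Thus $D$ is a manifold, and a group with smooth multiplication. Inversion is smooth by the implicit function theorem. Define $\iota(k)=(k,1).1$. By \eqref{eq:action},
\[ (k,1).d=\iota(k)\,d,\qquad (1,k).d=d\,\big((1,k).1\big)=d\,\iota(k^{-1}). \]
The first equation shows that $\iota\colon K\to D$ is a homomorphism, and it is injective since the stabilizer of $1$ is the diagonal. So the action is the one in \eqref{eq:double}. Since $|X|=K\backslash D/K$ is connected, $K$ meets every component of $D$.
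\end{proof}

\subsection{The bilinear form}
It remains to identify $\T$ and $\mu$. We use Bott's theorem \cite{Bo}: for any Lie group $D$,
\begin{equation}\label{eq:bott}
H^p\big(\Omega^q(D^\bullet),\delta\big)\cong H^{p-q}_{\on{cont}}(D,S^q\dd^*).
\end{equation}
For $p=1$, it says that a form of degree $q\ge2$ on $D$ that is annihilated by $\delta$ is zero. For $p=q=2$, the right hand side is $(S^2\dd^*)^D$.

\begin{lemma}\label{lem:ext}
Every central extension of the sheaf of groups $D$ by $\Zc$ is isomorphic to $\widetilde D_B$, for a unique $B\in(S^2\dd^*)^D$. It splits over $K$ if and only if $B|_\kk=0$, and the splitting is then unique.
\end{lemma}

\begin{proof}
As in Section \ref{subsec:targets}, the underlying torsor is given by a closed form $\eta\in\Omega^3(D)$. The multiplication is given by a form $\beta\in\Omega^2(D^2)$ with $d\beta=\delta\eta$ and $\delta\beta=0$. Isomorphisms of extensions change $(\eta,\beta)$ by $(db,\delta b)$, with $b\in\Omega^2(D)$.

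Associate to $\beta$ the symmetric part of the bilinear form
\[ (v,w)\mapsto\beta_{(1,1)}\big((v,0),(0,w)\big) \]
on $\dd$. It vanishes for $\beta=\delta b$, and equals $\frac12B$ for $\beta=\beta_B$. Hence $B\mapsto[\beta_B]$ is an injection of $(S^2\dd^*)^D$ into $H^2(\Omega^2(D^\bullet))$. By \eqref{eq:bott} the two spaces have the same finite dimension, so it is a bijection. We may therefore arrange that $\beta=\beta_B$, for a unique $B$. Then $\delta(\eta-\eta_B)=0$, and so $\eta=\eta_B$.

Applying this classification to $K$ gives the criterion for splitting. Two splittings differ by a 2-form $b$ on $K$ with $\delta b=0$, and this forces $b=0$.
\end{proof}

\subsection{The classification}
The preceding results combine as follows.

\begin{thm}\label{th:main}
Every target with a pointed fusion product is isomorphic to the one defined by a Manin pair $(D,K,B)$, and the Manin pair is unique up to isomorphism. The target is compact if and only if $D$ is compact.
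\end{thm}

\begin{proof}
Proposition \ref{prop:group} provides $K\subset D$, and identifies $X_\bullet$. Let $\widetilde D\to D$ be the pull-back of $\T$, regarded as a sheaf on the site of manifolds. The associative isomorphism $\mu$ makes it a central extension of $D$ by $\Zc$. The descent data for $(\T,\mu)$ amount to an action of $K\times K$ on $\widetilde D$, commuting with $\Zc$ and satisfying the first identity in \eqref{eq:action}. The diagonal then acts by group automorphisms, so the second identity holds as well.

By the calculation at the end of the proof of Proposition \ref{prop:group}, this action is given by left and right multiplication through a splitting $K\to\widetilde D$. Lemma \ref{lem:ext} shows that $\widetilde D\cong\widetilde D_B$ with $B|_\kk=0$, and that the splitting is the one used in Section \ref{subsec:manin}. Hence $\T\cong\T_B$, compatibly with $\mu$.

By \eqref{eq:kappa}, non-degeneracy of $\kappa_e$ says that $B$ pairs $\kk$ perfectly with $\dd/\kk$. Hence $\kk^\perp=\kk$, and $B$ is non-degenerate. Uniqueness holds since the construction of $D$, $K$ and $B$ is intrinsic, and returns the given data when applied to a Manin pair. The last claim follows from $|X|=K\backslash D/K$.
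\end{proof}

In particular, fusion never produces singularities. Hamiltonian spaces are $K$-manifolds with moment maps $M_i\to D/K$, and their product is the associated bundle $(M_1\times_{D/K}D)\times_KM_2$.

\section{Moduli spaces of flat connections}

For connected semi-simple $K$, the Manin pairs can be listed. Let $G$ be the universal cover of $K$, with center $Z$. Given an invariant inner product on $\g$ and a subgroup $C\subset Z\times Z$, put
\begin{equation}\label{eq:compact}
D=(G\times G)/C,
\end{equation}
with the image of the diagonal as its Lagrangian subgroup, and with $B$ the difference of the inner products on the first and second factor. The map $(g_1,g_2)\mapsto g_1g_2^{-1}$ identifies the quotient of $D$ by this subgroup with the compact group
\[ G'=G/\{z_1z_2^{-1}\mid (z_1,z_2)\in C\}, \]
on which the subgroup acts by conjugation. For trivial $C$ this is the standard product.

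\begin{thm}\label{th:list}
Let $X$ be a target with a pointed fusion product, and suppose $K$ is connected and semi-simple.
\begin{enumerate}
\item If $X$ is compact, its Manin pair is of the form \eqref{eq:compact}. In particular $X\cong[G'/K]$, and the moment maps are group-valued.
\item If in addition $X$ and $K$ are simply connected, the product is the standard one. Thus $X_n$ is the moduli stack of flat $K$-bundles over a sphere with $n+1$ holes, with its usual quasi-Hamiltonian structure.
\item If $X$ is non-compact and $K$ is simple, then $D=K\ltimes\kk^*$ or $D=K_\C$.
\end{enumerate}
\end{thm}

\begin{proof}
The description of the Lie algebra $\dd$ goes back to Drinfeld \cite{Dr}; see also \cite{AK}. We recall the argument. The Lagrangian complements to $\kk$ form an affine space, so by averaging there is a $K$-invariant one, $\m\cong\kk^*$. For $v,w\in\m$ and $\xi\in\kk$ we have $B([v,w],\xi)=B(v,[w,\xi])=0$, and hence $[\m,\m]\subset\kk$. The bracket is therefore determined by the invariant 3-form $B([\cdot,\cdot],\cdot)$ on $\m$, which is an element of $(\wedge^3\kk)^K$. Such an element is a linear combination of the Cartan tensors of the simple ideals $\kk_i$. It follows that
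\[ \dd=\bigoplus_i\kk_i\otimes\R[t]/(t^2-c_i),\qquad
B(\xi+t\xi',\zeta+t\zeta')=\xi\cdot\zeta'+\xi'\cdot\zeta, \]
for real numbers $c_i$. The $i$-th summand is $\kk_i\oplus\kk_i$, $\kk_i\ltimes\kk_i^*$ or $\kk_i\otimes\C$, according to whether $c_i$ is positive, zero or negative.

The group $D$ is connected, since $K$ and $D/K$ are. It is compact exactly when all $c_i>0$. Its universal cover is then $G\times G$, where we take the first factor to be the one on which $B$ is positive. This proves (1).

In (2), the connected covering $[G/K]\to[G'/K]$ must be trivial, so $C$ lies in the diagonal. Since $K=G$, it follows that $C$ is trivial.

In (3), the universal cover of $D$ is $G\ltimes\g^*$ or $G_\C$. Both have center $Z$, so $D$ is determined by its subgroup $K$.
\end{proof}

For $\kk=\mathfrak{so}(3)$ there are thus exactly five compact theories for each inner product, one for each subgroup of $\Z_2\times\Z_2$:
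\[
\begin{array}{c|cccc}
C & 1 & \text{diagonal} & Z\times1\ \text{ or }\ 1\times Z & Z\times Z\\ \hline
K & \SU(2) & \SO(3) & \SU(2) & \SO(3)\\
G' & \SU(2) & \SU(2) & \SO(3) & \SO(3)
\end{array}
\]
The last column gives the moduli spaces of flat $\SO(3)$-bundles. They are quantized in \cite{KM} by pulling back to the first column.

For the two most familiar targets, no assumption on the unit is required.

\begin{thm}\label{th:unique}
Let $G$ be compact, simple and simply connected, with an invariant inner product on $\g$.
\begin{enumerate}
\item Every fusion product on $[G/G]$ is isomorphic to the standard product \eqref{eq:standard}.
\item Every fusion product on $[\g^*/G]$ is isomorphic either to the direct product of Hamiltonian spaces, or to the product defined by a Manin pair $(G_\C,G,B)$.
\end{enumerate}
\end{thm}

\begin{proof}
The stabilizers for the coadjoint action are connected, and so are those for the conjugation action, since $G$ is simply connected. In both cases $G$ itself is a stabilizer. By Proposition \ref{prop:unit} the product is pointed, with $K\subset G$. By Lemma \ref{lem:rank}, $\lambda$ embeds every stabilizer algebra into $\kk$, and hence $K=G$.

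The stack $[G/G]$ is compact and simply connected. By Theorem \ref{th:list}(2), the product is isomorphic to the standard product for some inner product on $\g$. The class of the torsor in $H^3([G/G];\R)\cong\R$ is the integral generator, multiplied by the ratio of this inner product to the basic one. Automorphisms of $[G/G]$ preserve the generator up to sign, so the inner product is the given one. This proves (1).

Part (2) follows from Theorem \ref{th:list}(3), since $G\ltimes\g^*$ defines the direct product.
\end{proof}

The second possibility in (2) is the Poisson-Lie product. It is carried over to ordinary Hamiltonian spaces by Alekseev's equivalence \cite{Al}; see also \cite[Section 10]{AMM} and \cite{Xu}.

\begin{remark}
These results concern the classical spaces. They show that in the pointed, compact, connected semi-simple case, the spaces to be quantized by fusion are those with group-valued moment maps, for simply connected groups and their finite quotients. We prove no new index formula, and no statement about the quantum theories in the conjecture of \cite{MS}. We also do not classify the products whose unit is not a single orbit, such as those of Remark \ref{rem:pair}, or the targets with non-compact stabilizers. For the latter, the proofs of Lemmas \ref{lem:etale} and \ref{lem:rank} do not apply.
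\end{remark}

\end{document}
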